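# A short proof of the Yangian presentation of degenerate affine Schur algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brundan and Ivanov presented the degenerate affine Schur algebra $\mathrm{AS}(n,r)$ as a quotient of the Yangian of $\mathfrak{gl}_n$ when $n>r$. They conjectured that the presentation holds for all $n$ and $r$. We give a short elementary proof for all $n$ and $r$. We also obtain a monomial basis, explicit generators for the kernel of the Drinfeld homomorphism, and short proofs of the Brundan–Ivanov formulas for that homomorphism.

## 1. Introduction

Drinfeld [D] constructed a homomorphism $\rho$ from the Yangian $Y=Y(\mathfrak{gl}_n)$ to $\mathrm{AS}(n,r)$; see also [Ar]. To describe its kernel, Brundan and Ivanov [BI] defined an algebra $Y_{n,r}$ by generators and relations. They proved that $\rho$ induces an isomorphism $Y_{n,r}\cong \mathrm{AS}(n,r)$ when $n>r$ [BI, Theorem 9.7], and conjectured this in general [BI, Conjecture 9.8]. I know of no other proof of the theorem and no proof of the conjecture.

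Their proof has three parts. The images of the diagonal Drinfeld generators are computed with a diagrammatic calculus. Surjectivity comes from a basis theorem for $\mathrm{AS}(n,r)$ and an argument of Antor [An]. Injectivity is reduced to Drinfeld's equivalence of categories for $Y(\mathfrak{sl}_n)$, using a Morita equivalence and the Doty–Giaquinto presentation of the Schur algebra [DG]. Drinfeld's equivalence is quoted, and it requires $n>r$.

**What is new.** We prove the isomorphism for all $n$ and $r$, using none of these tools. The proof, in §3, consists of three lemmas.

1. The diagonal generators are computed by inverting a product of matrices $1+Q/z$, where $Q^2$ is a scalar multiple of $Q$.
2. Certain monomials in the RTT generators give a basis of $\mathrm{AS}(n,r)$, by inspection of leading terms.
3. The same monomials span $Y_{n,r}$, by one induction.

Section 4 is not needed for the theorem. It gives explicit generators of $\ker\rho$ and reproves the formulas for $\rho$ in [BI, Theorems 8.3 and 8.8]. No result of [BI] is used anywhere.

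**Credit for the method.** Proving a presentation with a truncated set of monomials follows Doty and Giaquinto [DG]. Triangularity arguments like that of Lemma 2 go back to [BLM]. Fu and Liu [FL] presented the affine Schur algebra, a quotient of the enveloping algebra of a loop algebra, without assuming $n>r$. Their §4 contains the loop algebra analogue of Case 2 in our Lemma 4. Two facts let this method work for the Yangian: the RTT generators commute up to smaller terms, and every $T_{jj}(u)$ is Weyl-conjugate to the first Drinfeld generator $D_1(u)=T_{11}(u)$.

## 2. Definitions and statement

Let $\Bbbk$ be a field of characteristic $0$, and let $n\ge1$, $r\ge0$. Let $\Lambda$ be the set of $\mu\in\mathbb Z_{\ge0}^n$ with sum $r$. Each $\mu\in\Lambda$ cuts $\{1,\dots,r\}$ into consecutive *blocks* $I_1(\mu),\dots,I_n(\mu)$ of sizes $\mu_1,\dots,\mu_n$. Let $S_\mu\le S_r$ be the subgroup preserving each block. Put $R=\Bbbk[x_1,\dots,x_r]$ and $P^\mu=R^{S_\mu}$.

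### The Schur algebra

The degenerate affine Hecke algebra is $H=\Bbbk S_r\otimes R$, where both factors are subalgebras and

$$
f\,s_p=s_p\,s_p(f)+\frac{f-s_p(f)}{x_p-x_{p+1}}\qquad (f\in R,\ s_p=(p\ \ p{+}1)).
\tag{1}
$$

In particular, $P^\mu$ commutes with $S_\mu$. Let $V$ have basis $v_1,\dots,v_n$, and set

$$
M=V^{\otimes r}\otimes_{\Bbbk S_r}H=V^{\otimes r}\otimes R,\qquad \mathrm{AS}(n,r)=\operatorname{End}_H(M).
$$

Put $m_\mu=v_1^{\otimes\mu_1}\otimes\cdots\otimes v_n^{\otimes\mu_n}\in M$. Then $M=\bigoplus_\mu m_\mu H$, and $m_\mu H$ is induced from the trivial $S_\mu$-module. Let $1_\mu$ be the projection onto $m_\mu H$. Frobenius reciprocity gives

$$
\mathrm{AS}(n,r)1_\mu\xrightarrow{\ \sim\ }M^{S_\mu},\qquad \phi\mapsto\phi(m_\mu).
\tag{2}
$$

For $f\in P^\mu$, let $f1_\mu$ be the element corresponding to $m_\mu f$. This defines an algebra homomorphism from $P=\bigoplus_{\mu\in\Lambda}P^\mu1_\mu$ to $\mathrm{AS}(n,r)$.

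### The Yangian

The algebra $Y$ has generators $T_{ij}^{(d)}$, for $1\le i,j\le n$ and $d\ge1$. With $T_{ij}^{(0)}=\delta_{ij}$, its relations are

$$
[T_{ij}^{(a)},T_{kl}^{(b)}]=\sum_{c=0}^{\min(a,b)-1}\Big(T_{kj}^{(c)}T_{il}^{(a+b-1-c)}-T_{kj}^{(a+b-1-c)}T_{il}^{(c)}\Big).
\tag{3}
$$

Write $e_{ij}=T_{ij}^{(1)}$ and $T_{ij}(u)=\sum_{d\ge0}T_{ij}^{(d)}u^{-d}$. The case $a=1$ reads

$$
[e_{ij},T_{kl}(u)]=\delta_{jk}T_{il}(u)-\delta_{il}T_{kj}(u).
\tag{4}
$$

Thus $T_{kl}^{(d)}$ has weight $\varepsilon_k-\varepsilon_l$ with respect to $e_{11},\dots,e_{nn}$.

The matrix $T(u)=(T_{ij}(u))$ factors uniquely as $F(u)D(u)E(u)$, with $F$ lower unitriangular, $D$ diagonal and $E$ upper unitriangular. The *Drinfeld generators* are the coefficients of $D_i=D_{ii}$, $E_i=E_{i,i+1}$ and $F_i=F_{i+1,i}$; see [BK]. Note that $D_1(u)=T_{11}(u)$ and $D_i(u)=1+e_{ii}u^{-1}+\cdots$.

### The Drinfeld homomorphism

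Let $e_{ij}^{[p]}$ be the matrix unit acting on the $p$th factor of $V^{\otimes r}$. Let $Q_p$ be the $n\times n$ matrix with $(i,j)$ entry $e_{ij}^{[p]}$. The tensor product of evaluation representations is the $R$-linear action of $Y$ on $M$ given by

$$
T(u)\mapsto L_1\cdots L_r,\qquad L_p=1+\frac{Q_p}{u-x_p}.
\tag{5}
$$

This action commutes with $H$ ([D], [Ar, Proposition 2]), so it defines $\rho:Y\to\mathrm{AS}(n,r)$.

For completeness, here is the check. Let $\tau$ flip the tensor factors $p,p+1$, and let $\kappa$ swap $x_p,x_{p+1}$. Put $a=u-x_p$, $b=u-x_{p+1}$ and $c=b-a$. By (1), $s_p$ acts as $c^{-1}(1+(c\tau-1)\kappa)$. So one needs

$$
(c\tau-1)(b+Q_p)(a+Q_{p+1})=(a+Q_p)(b+Q_{p+1})(c\tau-1).
$$

This follows by expanding both sides and using $Q_pQ_{p+1}=Q_p\tau=\tau Q_{p+1}$.

### The presentation

Let $Y_{n,r}$ be the quotient of the free product of the unital algebras $Y$ and $P$ by the relations

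$$
D_i(u)1_\mu=\prod_{p\in I_i(\mu)}\Big(1+\frac1{u+i-1-x_p}\Big)1_\mu\qquad(1\le i\le n,\ \mu\in\Lambda).
\tag{6}
$$

> **Theorem.** For all $n\ge1$ and $r\ge0$, the homomorphisms $\rho:Y\to \mathrm{AS}(n,r)$ and $P\to\mathrm{AS}(n,r)$ induce an isomorphism $\bar\rho:Y_{n,r}\to\mathrm{AS}(n,r)$.

The coefficient of $u^{-1}$ in (6) gives $e_{ii}=\sum_\mu\mu_i1_\mu$. So the $1_\mu$ are the joint eigenprojections of the $e_{ii}$, and are polynomials in them. It follows that, for $y\in Y$ of weight $\alpha$,

$$
y1_\mu=1_{\mu+\alpha}\,y,\qquad\text{where }1_\nu=0\text{ for }\nu\notin\Lambda.
\tag{7}
$$

**Comparison with the definition in [BI, §9].** There the generators are $P$ and symbols $1_\lambda y1_\mu$, linear in $y$ of weight $\lambda-\mu$. The relations are (6) and $(1_\lambda y1_\mu)(1_\mu y'1_\nu)=1_\lambda yy'1_\nu$. By (7), the substitution $y=\sum_\mu1_{\mu+\alpha}y1_\mu$ identifies the two definitions. Two points about the printed definition should be noted.

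- We read it as a quotient of a modified form, as [BI] do for the finite analogue just before their Theorem 2.2. Thus $1_\mu11_\mu=1_\mu$, and a product through a weight outside $\Lambda$ is zero. The latter convention is needed even for $n>r$. Without it, the top line of a Verma module of highest weight $(0,1)$ would be a one-dimensional $Y_{2,1}$-module, whereas $\mathrm{AS}(2,1)=\mathrm{Mat}_2(\Bbbk[x_1])$.
- The shift $i-1$ in (6) appears in [BI, Theorem 8.8] but is omitted from the relation printed in their §9. Translating the variables in each block identifies the two resulting algebras.

## 3. Proof of the theorem

### The relations hold

**Lemma 1.** *For $1\le i\le n$ and $\mu\in\Lambda$,*

$$
D_i(u)\,m_\mu=m_\mu\prod_{p\in I_i(\mu)}\Big(1+\frac1{u+i-1-x_p}\Big).
$$

*Proof.* An entry of $L_1\cdots L_r$ is a sum, over paths $(k_0,\dots,k_r)$ with given endpoints, of the products $\prod_p(L_p)_{k_{p-1}k_p}$. The factors act in different tensor positions, and they obey the following rule.

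$(*)$ The $(a,b)$ entry of $L_p$ kills a tensor with $v_c$ in position $p$, unless $b=a$ or $b=c$.

Put $q=\mu_1+\cdots+\mu_i$. Let $N$ be the $R$-span of the tensors $v_{c_1}\otimes\cdots\otimes v_{c_r}$ with $c_p\le i$ exactly when $p\le q$. It contains $m_\mu$. Write $X'$ for the upper left $i\times i$ corner of a matrix $X$.

Consider a path with $k_0,k_r\le i$ that does not kill one of these tensors. Reading forwards from $k_0$, rule $(*)$ gives $k_0,\dots,k_q\le i$. Reading backwards from $k_r$, it gives $k_q=\cdots=k_r$, and the factors with $p>q$ act as $1$. Hence the entries of $T'(u)$ preserve $N$, and $T'(u)$ acts there as $L_1'\cdots L_q'$.

Since $(Q_p')^2=iQ_p'$, we have

$$
(L_p')^{-1}=1-\frac{Q_p'}{u+i-x_p},
$$

and this matrix also obeys $(*)$. From $T'=F'D'E'$ we get $D_i(u)^{-1}=(T'(u)^{-1})_{ii}$. Therefore

$$
D_i(u)^{-1}m_\mu=\big((L_q')^{-1}\cdots(L_1')^{-1}\big)_{ii}\,m_\mu .
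$$

A path in this product starts and ends at $i$. It first meets the positions in $I_i(\mu)$. These carry $v_i$, so by $(*)$ the path cannot leave $i$ there. The remaining positions carry $v_c$ with $c<i$, so a path that leaves $i$ there cannot return.

Only the constant path contributes, and it gives $m_\mu\prod_{p\in I_i(\mu)}\big(1-\frac1{u+i-x_p}\big)$. The action is $R$-linear, so inverting gives the lemma. ∎

### A basis

Call $T_{ij}^{(d)}$, for $d\ge1$, a *letter* of *size* $d$ in *column* $j$. For a word $y$, let $\ell(y)$ be its number of letters and $|y|$ the sum of their sizes. Fix any total order on the letters. A word is **$\mu$-standard** if:

- its letters are in weakly increasing order;
- it contains none of $e_{11},\dots,e_{nn}$;
- for each $j$, it has at most $\mu_j$ letters in column $j$.

Grade $M=V^{\otimes r}\otimes R$ by polynomial degree.

**Lemma 2.** *The vectors $ym_\mu$, for $\mu$-standard $y$, form a basis of $M^{S_\mu}$. Those with $|y|-\ell(y)\le g$ span the elements of $M^{S_\mu}$ of degree at most $g$.*

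*Proof.* Identify $M$ with $V[x]^{\otimes r}$. It has a basis of *monomial tensors* $v_{c_1}x^{a_1}\otimes\cdots\otimes v_{c_r}x^{a_r}$. By (1) and (5), up to terms of lower degree, $S_r$ acts by permuting the factors and $T_{ij}^{(d)}$ acts as $\sum_pe_{ij}^{[p]}x_p^{d-1}$.

Let $W$ be the space of invariants of $S_\mu$ acting by permuting the factors. The orbit sums of monomial tensors form a basis of $W$.

Take a $\mu$-standard word $y=\prod_{k=1}^{\ell}T_{i_kj_k}^{(d_k)}$. Starting from $m_\mu$, replace for each $k$ one factor $v_{j_k}$ by $v_{i_k}x^{d_k-1}$, using distinct positions. Let $O_y$ be the $S_\mu$-orbit of the result. Its members differ from $m_\mu$ in exactly $\ell$ positions.

The map $y\mapsto O_y$ is a bijection onto the set of orbits. Indeed, an orbit is a choice, for each $j$, of a multiset of $\mu_j$ vectors $v_ix^{d-1}$. Discarding the copies of $v_j$ recovers the letters of $y$ in column $j$.

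The vector $ym_\mu$ lies in $M^{S_\mu}$ and has degree at most $|y|-\ell$. Its component in that degree is

$$
\bar y=\sum_{p_1,\dots,p_\ell}\ \prod_{k=1}^{\ell}e_{i_kj_k}^{[p_k]}x_{p_k}^{d_k-1}\ m_\mu\ \in W .
$$

The terms with distinct $p_k$ add up to a positive integer multiple of the orbit sum of $O_y$. Every other nonzero term differs from $m_\mu$ in fewer than $\ell$ positions. By triangularity, the $\bar y$ form a homogeneous basis of $W$. In particular, the $ym_\mu$ are linearly independent.

Finally, the top-degree component of any element of $M^{S_\mu}$ lies in $W$. The spanning statements follow by induction on degree. ∎

For $q\ge0$, define symmetric polynomials $t_q^{(d)}$ in $q$ variables by

$$
1+\sum_{d\ge1}t_q^{(d)}u^{-d}=\prod_{p=1}^q\Big(1+\frac1{u-x_p}\Big).
$$

**Corollary 3.** *The $t_q^{(d)}$ generate $\Bbbk[x_1,\dots,x_q]^{S_q}$. If $\ell>q$, then $t_q^{(d_1)}\cdots t_q^{(d_\ell)}$ is a linear combination of products of the $t_q^{(d)}$ whose superscripts sum to less than $d_1+\cdots+d_\ell$.*

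*Proof.* Apply Lemma 2 with $n=1$ and $r=q$. Here $T_{11}^{(d)}$ acts as multiplication by $t_q^{(d)}$, and every symmetric polynomial lies in $M^{S_q}$. This gives the first claim.

The product in the second claim has degree at most $\sum d_k-\ell$. So it is a combination of the polynomials given by standard words $y$ with $|y|-\ell(y)\le\sum d_k-\ell$. Since $\ell(y)\le q<\ell$, these satisfy $|y|<\sum d_k$. ∎

### Spanning

Let $B$ be any quotient of $Y$, and let $j\ne1$. By (4), the $T_{kl}^{(d)}$ for fixed $d$ transform under $\operatorname{ad}\mathfrak{gl}_n$ like matrix units. So $\operatorname{ad}e_{1j}$ and $\operatorname{ad}e_{j1}$ are locally nilpotent derivations of $B$, and

$$
w_j=\exp(\operatorname{ad}e_{1j})\exp(-\operatorname{ad}e_{j1})\exp(\operatorname{ad}e_{1j})
$$

is an automorphism of $B$. It exchanges $T_{11}(u)$ and $T_{jj}(u)$ and fixes the other $T_{kk}(u)$.

**Lemma 4.** *Let $B$ be a quotient of $Y$ with the following properties.*

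(a) *There are orthogonal idempotents $1_\mu$ $(\mu\in\Lambda)$, with sum $1$, such that $e_{ii}=\sum_\mu\mu_i1_\mu$ for all $i$.*

(b) *For each $\mu$, there is a unital algebra homomorphism $\Bbbk[x_1,\dots,x_{\mu_1}]^{S_{\mu_1}}\to1_\mu B1_\mu$ sending $t_{\mu_1}^{(d)}$ to $T_{11}^{(d)}1_\mu$ for all $d$.*

*Then $B1_\mu$ is spanned by the elements $y1_\mu$ with $y$ a $\mu$-standard word.*

*Proof.* By (a), the weight rule (7) holds in $B$. The automorphism $w_j$ permutes the $e_{kk}$, and hence their eigenprojections, by the transposition $(1\ j)$. So (b) also holds with $T_{jj}$ and $\mu_j$ in place of $T_{11}$ and $\mu_1$. Corollary 3 now gives:

$(\dagger)$ If $y$ is a word of length greater than $\nu_j$ in the letters $T_{jj}^{(d)}$, then $y1_\nu$ is a linear combination of elements $y'1_\nu$ with $|y'|<|y|$.

This also holds for $\nu\notin\Lambda$, since then $1_\nu=0$.

We show by induction on $|y|$ that $y1_\mu$ lies in the claimed span for every word $y$. By (3), reordering the letters of $y$ changes it by words of smaller size. So we may choose their order freely.

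*Case 1: $y$ contains some $e_{jj}$.* Put this letter last. It becomes the scalar $\mu_j$, and the size drops.

*Case 2: $y$ has more than $\mu_j$ letters in some column $j$.* Arrange the word as $y_0y_1y_2$, where $y_1$ consists of the diagonal letters in column $j$ and $y_2$ of the off-diagonal letters in column $j$. Each letter of $y_2$ lowers the $j$th coordinate of the weight by one. Hence $y_21_\mu=1_\nu y_2$, where

$$
\nu_j=\mu_j-\ell(y_2)<\ell(y_1).
$$

Applying $(\dagger)$ to the middle factor of $y_0(y_11_\nu)y_2$ makes the size drop.

*Case 3: neither case applies.* Then $y$ is a reordering of a $\mu$-standard word. ∎

### Conclusion

By Lemma 1 and (2), the relations (6) hold in $\mathrm{AS}(n,r)$. So $\bar\rho$ is well defined.

The image of $Y$ in $Y_{n,r}$ contains each $1_\mu$, as a polynomial in the $e_{ii}$. It also contains $P^\mu1_\mu$, by (6) and Corollary 3 applied to the variables $x_p-i+1$, $p\in I_i(\mu)$, for each $i$. Thus $Y_{n,r}$ is a quotient of $Y$. It satisfies (a), and (b) is the case $i=1$ of (6).

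By Lemma 4, the elements $y1_\mu$, with $\mu\in\Lambda$ and $y$ a $\mu$-standard word, span $Y_{n,r}$. By Lemma 2 and (2), their images under $\bar\rho$ form a basis of $\mathrm{AS}(n,r)$. Hence $\bar\rho$ is an isomorphism. ∎

## 4. Complements

### Generators for the kernel

Put $h=e_{11}$. By (3) and induction on $a+b$, the elements $T_{11}^{(a)}$ and $T_{11}^{(b)}$ commute. There is a unique series $z(u)=\sum_{k\ge0}z_ku^{-k}$, with $z_0=1$ and coefficients in the algebra generated by the $T_{11}^{(d)}$, such that

$$
(1+u^{-1})^h\,z(u+1)=T_{11}(u)\,z(u).
\tag{8}
$$

Indeed, the coefficients of $u^0$ and $u^{-1}$ agree automatically. For $k\ge1$, the coefficient of $u^{-k-1}$ expresses $kz_k$ in terms of $z_0,\dots,z_{k-1}$ and the $T_{11}^{(d)}$.

**Proposition 5.** *The kernel of $\rho$ is generated as a two-sided ideal by*

$$
e_{11}+\cdots+e_{nn}-r\qquad\text{and}\qquad z_k\prod_{q=k}^{r}(h-q)\quad(k\ge0),
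$$

*where the product is $1$ for $k>r$.*

*Proof.* Lemma 1 and uniqueness in (8) give $z(u)m_\mu=m_\mu\prod_{p\le\mu_1}(1-x_pu^{-1})$. Hence the listed elements kill every $m_\mu$, so they lie in $\ker\rho$.

Let $B$ be the quotient of $Y$ by these elements. Apply the automorphisms $w_j$ to the relation with $k=0$. Each of the commuting elements $e_{jj}$ then satisfies $\prod_{q=0}^r(e_{jj}-q)=0$, and their sum is $r$. This gives (a).

The other relations give $z_k1_\mu=0$ for $k>\mu_1$. For $1\le k\le\mu_1$, send the $k$th elementary symmetric polynomial in $\mu_1$ variables to $(-1)^kz_k1_\mu$. This homomorphism takes $\prod_{p\le\mu_1}(1-x_pu^{-1})$ to $z(u)1_\mu$. By (8), it is the one required in (b).

Lemmas 2 and 4 now show that $B\to\mathrm{AS}(n,r)$ is an isomorphism. ∎

### The remaining Drinfeld generators

Together with Lemma 1, the next statement is [BI, Theorem 8.8], written algebraically.

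**Proposition 6.** *Let $1\le i<n$, $q=\mu_1+\cdots+\mu_i$ and $\mu^\pm=\mu\pm(\varepsilon_i-\varepsilon_{i+1})$. Let $\sigma^\pm$ be the sum of the shortest representatives of the cosets $(S_{\mu^\pm}\cap S_\mu)\backslash S_\mu$. Then*

$$
E_i(u)m_\mu=m_{\mu^+}\frac1{u+i-x_{q+1}}\,\sigma^+,\qquad
F_i(u)m_\mu=m_{\mu^-}\frac1{u+i-x_q}\,\sigma^-,
$$

*where a right-hand side is zero if its $\mu^\pm$ is not in $\Lambda$.*

*Proof.* Put $e=e_{i,i+1}$ and $f=e_{i+1,i}$. Let $G$ be the inverse of the upper left $(i-1)\times(i-1)$ corner of $T(u)$. For $a,b\ge i$, set

$$
C_{ab}=T_{ab}-\sum_{k,l<i}T_{ak}G_{kl}T_{lb}.
$$

Gaussian elimination gives $C_{ii}=D_i$, $C_{i,i+1}=D_iE_i$ and $C_{i+1,i}=F_iD_i$. By (4), $[C_{ii},e]=C_{i,i+1}$ and $[f,C_{ii}]=C_{i+1,i}$. Therefore

$$
E_i=e-D_i^{-1}eD_i,\qquad F_i=f-D_ifD_i^{-1}.
$$

We have $em_\mu=m_{\mu^+}\sigma^+$ and $fm_\mu=m_{\mu^-}\sigma^-$. Write $\pi_\mu$ for the product in Lemma 1. It commutes with $\sigma^\pm\in\Bbbk S_\mu$, so

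$$
E_i(u)m_\mu=m_{\mu^+}(1-\pi_\mu/\pi_{\mu^+})\sigma^+,\qquad
F_i(u)m_\mu=m_{\mu^-}(1-\pi_{\mu^-}/\pi_\mu)\sigma^-.
$$

The two ratios equal $1-\frac1{u+i-x_p}$, with $p=q+1$ and $p=q$ respectively. ∎

### The RTT generators

The same device gives [BI, Theorem 8.3]. Fix $\mu$, and group the factors in (5) by blocks, setting $K^b=\prod_{p\in I_b(\mu)}L_p$. By $(*)$, on $m_\mu$ the matrix $K^b$ acts as the identity matrix outside column $b$. A contributing path $(k_0,\dots,k_n)$ in $K^1\cdots K^n$ is therefore determined by $k_0$ and the set of $b$ with $k_b=b$. This gives

$$
T_{ij}(u)m_\mu=\sum_{\substack{t\ge1,\ j_1\le i\\ j_1<\cdots<j_t=j}}K^{j_1}_{i,j_1}K^{j_2}_{j_1,j_2}\cdots K^{j_t}_{j_{t-1},j_t}\,m_\mu .
\tag{9}
$$

The factors act on different blocks, and $K^b=1$ for an empty block. So it remains to treat one block, with $m=v_b^{\otimes r}$ and $r\ge1$.

Put $\Pi_q=\prod_{p\le q}\big(1+\frac1{u-x_p}\big)$. Lemma 1 with $i=1$, after relabelling the basis of $V$, gives $T_{bb}(u)m=m\Pi_r$. For $a\ne b$, (4) gives $T_{ab}=[T_{aa},e_{ab}]=[e_{ab},T_{bb}]$. Evaluating these two commutators with the same case of Lemma 1 gives, respectively,

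$$
\begin{aligned}
T_{ab}(u)m&=(v_a\otimes v_b^{\otimes(r-1)})\,\frac1{u-x_1}\,(1+s_1+s_1s_2+\cdots+s_1\cdots s_{r-1})\\
&=(v_b^{\otimes(r-1)}\otimes v_a)\,\frac{\Pi_{r-1}}{u-x_r}\,(1+s_{r-1}+s_{r-1}s_{r-2}+\cdots+s_{r-1}\cdots s_1).
\end{aligned}
$$

Substituting these into (9), with the first expression for $a<b$ and the second for $a>b$, gives the formula of [BI, Theorem 8.3].
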